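\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Badly approximable $S$-numbers and a median height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleinbock and Ly proved that the badly approximable elements of the Minkowski space of a number field of degree $d$ form a winning set for an absolute game in which only neighborhoods of certain subspaces of dimension less than $d/2$ may be deleted. We give a short, self-contained proof. It sorts denominators by the product of their largest and their median conjugate, and it uses neither homogeneous dynamics nor units.
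\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Intro}

A real number $x$ is \emph{badly approximable} when $q|qx-p|$ stays bounded away from zero for $p\in\Z$, $q\in\N$. Schmidt~\cite{Sch66} proved that these numbers form a winning set for the game that now bears his name. McMullen~\cite{McM10} showed the same for the \emph{absolute game}, where one player, Bob, picks nested intervals and the other, Alice, merely deletes a short subinterval of each. The reason is simple. An interval of radius $\rho$ contains at most one rational $p/q$ with $\rho q^2<1/2$, so Alice can remove each rational as soon as $\rho q^2$ becomes small. We show that, once $q^2$ is replaced by a suitable height, this argument proves the theorem of Kleinbock and Ly~\cite{KL16} on arbitrary number fields.

Fix a number field $K$ of degree $d$, with ring of integers $\cO$ and set of Archimedean places $S$. For $v\in S$ the completion $K_v$ is $\R$ or $\C$, with its usual absolute value, and we write $d_v=[K_v:\R]$. An \emph{$S$-number} is an element $\x=(x_v)$ of the ring
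\[
K_S=\prod_{v\in S}K_v,\qquad\text{normed by}\quad \|\x\|=\max_{v\in S}|x_v|.
\]
We regard $K$ as a subring of $K_S$ through the diagonal embedding $a\mapsto(a_v)$. As in~\cite{EGL16,KL16}, the set $\BA_K$ of \emph{badly approximable} $S$-numbers consists of those $\x$ for which there is $c>0$ with
\begin{equation}\label{eq:BA}
\|q\|\cdot\|q\x-p\|>c\qquad\text{for all } p,q\in\cO,\ q\ne0.
\end{equation}

Esdahl-Schou and Kristensen~\cite{ESK10} obtained winning properties of $\BA_K$ for imaginary quadratic fields of class number one. General fields were treated by Einsiedler, Ghosh and Lytle. To state their result, call $T\subseteq S$ a \emph{majority} if $\sum_{v\in T}d_v>d/2$.

\begin{Thm}[\cite{EGL16}]\label{Thm:EGL}
If $\phi:[0,1]\to K_S$ is of class $C^1$ and $\{v\in S:\phi_v'(t)\neq0\}$ is a majority for all $t$ outside a finite set, then $\phi^{-1}(\BA_K)$ is winning for Schmidt's game.
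\end{Thm}

Kleinbock and Ly derived stronger forms of both results from a single statement about the affine subspaces
\[
\cL(r,T)=\{\x\in K_S: x_v=r_v\text{ for all }v\in T\},\qquad r\in K,\quad T\text{ a majority}.
\]
Let $\cH_K$ be the family of these subspaces; each has real dimension less than $d/2$. In the \emph{$\cH_K$-absolute game}, recalled in \S\ref{Sec:Game}, Alice deletes a neighborhood of one member of $\cH_K$ per turn. The following is the theorem we reprove.

\begin{Thm}[{\cite[Theorem 1.3]{KL16}}]\label{Thm:Main}
For every number field $K$, the set $\BA_K$ is $\cH_K$-absolute winning.
\end{Thm}

The proof in~\cite{KL16} builds on~\cite{EGL16}. Dani's correspondence turns \eqref{eq:BA} into boundedness of a trajectory in $\mathrm{SL}_2(K_S)/\mathrm{SL}_2(\cO)$. Mahler's criterion and Dirichlet's unit theorem turn boundedness into a lower bound for the heights of lattice vectors. One then estimates how these heights vary with $\x$ and with time, and Alice plays so that small heights have nonnegative forward derivative. The proof below has none of these steps. Its only arithmetic input is that the norm of a nonzero algebraic integer is a nonzero integer:
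\begin{equation}\label{eq:Norm}
|N(a)|=\prod_{v\in S}|a_v|^{d_v}\ge1\qquad\text{for } a\in\cO\smallsetminus\{0\}.
\end{equation}

The closest argument to ours is that of An, Ghosh, Guan and Ly~\cite[\S4]{AGGL19}, who study weighted approximation over totally real fields. They work directly with the boxes on which the Diophantine inequality fails, sort these by a height of the denominator, and show that boxes of the same class meeting Bob's ball share their center. We borrow this scheme. Their height, which for equal weights is $\|q\|^2$, measures the shortest side of a box, and accordingly Alice deletes neighborhoods of \emph{hyperplanes}. The same game appears in Sawant's analogue for totally imaginary fields~\cite{Saw23} and in Wu's recent theorem on general homogeneous spaces~\cite{Wu26}. For $d\ge2$ winning that game is a weaker property than the one in Theorem~\ref{Thm:Main}. (A higher-dimensional version of the weighted result is in Ly's thesis, which we know only from its description in~\cite[\S1]{AGGL19}.)

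What we add is a height that measures the \emph{median} side of a box. By construction the box is then thin in a majority of directions, and Lemma~\ref{Lem:Height}(i) shows that this smaller height still separates distinct fractions.

The height is introduced in \S\ref{Sec:Height}, the rules of the game are given in \S\ref{Sec:Game}, and Theorem~\ref{Thm:Main} is proved in \S\ref{Sec:Proof}.

\section{Diophantine approximation and the median height}\label{Sec:Height}

From now on a \emph{pair} is any $(p,q)\in\cO^2$ with $q\neq0$; no coprimality is assumed. For $c>0$ consider the box
\[
\Delta_c(p,q)=\{\x\in K_S:\|q\|\cdot\|q\x-p\|\le c\}.
\]
Thus $\x\in\BA_K$ if and only if, for some $c>0$, it lies in none of these boxes. We write $\cL^{(\delta)}$ for the closed $\delta$-neighborhood of a set $\cL$, and note that $\dist(\x,\cL(r,T))=\max_{v\in T}|x_v-r_v|$.

Given $q\in\cO\smallsetminus\{0\}$, arrange the numbers $|q_v|$, each repeated $d_v$ times, as $a_1\ge\dots\ge a_d>0$. With $k=\lfloor d/2\rfloor$, put
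\[
m(q)=a_{k+1},\qquad T(q)=\{v\in S:|q_v|\ge m(q)\},\qquad h(q)=\|q\|\,m(q).
\]
The set $T(q)$ is a majority, because $k+1>d/2$. We call $h(q)$ the \emph{median height} of $q$.

\begin{Lem}\label{Lem:Height}
For every pair $(p,q)$ and every $c>0$:
\begin{itemize}
\item[\rm(i)] $\displaystyle 1\le\prod_{v\in S}\max\{|q_v|,m(q)\}^{d_v}\le h(q)^{d/2}$, and in particular $h(q)\ge1$;
\item[\rm(ii)] $\Delta_c(p,q)\subseteq\cL\big(p/q,T(q)\big)^{(c/h(q))}$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The product is at least $|N(q)|\ge1$. Since $k\le d/2$ and $m(q)\le\|q\|$, it equals
\[
a_1\cdots a_k\,m(q)^{d-k}\le\|q\|^k\,m(q)^{d-k}\le\|q\|^{d/2}\,m(q)^{d/2}.
\]

(ii) If $\x\in\Delta_c(p,q)$ and $v\in T(q)$, then $|x_v-p_v/q_v|\le c/(\|q\|\,|q_v|)\le c/h(q)$.
\end{proof}

\begin{Rem}
If $K$ is $\Q$ or imaginary quadratic, then $h(q)=|q|^2$. If $K$ is real quadratic or totally complex quartic, then $h(q)=|N(q)|^{2/d}$; for these fields a description of $\BA_K$ by this quantity appears in~\cite[Appendix A]{KL16}. If $K$ is totally real cubic, then $h(q)=a_1a_2$, which is not invariant under units. This does no harm: different pairs representing the same element of $K$ may simply be dealt with at different stages of the game.
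\end{Rem}

\section{The \texorpdfstring{$\cH_K$}{H}-absolute game}\label{Sec:Game}

Games of this type come from~\cite{McM10,BFKRW12,FSU13}; we use the conventions of~\cite[\S4.2]{KL16}. Fix $0<\beta<1$. Bob opens with any closed ball $B_1=B(\x_1,\rho_1)$ in $K_S$, where $\rho_1>0$. Once $B_n=B(\x_n,\rho_n)$ has been played, Alice names $\cL_n\in\cH_K$ and $0<\delta_n\le\beta\rho_n$. Bob must answer with a ball $B_{n+1}=B(\x_{n+1},\rho_{n+1})$ such that
\begin{equation}\label{eq:Rules}
\rho_{n+1}\ge\beta\rho_n,\qquad
\|\x_{n+1}-\x_n\|\le\rho_n-\rho_{n+1},\qquad
\dist(\x_{n+1},\cL_n)>\delta_n+\rho_{n+1}.
\end{equation}
Thus $B_{n+1}\subseteq B_n\smallsetminus\cL_n^{(\delta_n)}$, and we say that Alice \emph{deletes} $\cL_n^{(\delta_n)}$. She wins with target $W\subseteq K_S$ if Bob is never left without a move and $\bigcap_nB_n$ meets $W$. The set $W$ is \emph{$\cH_K$-absolute winning} if she has a winning strategy for all sufficiently small $\beta$.

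\begin{Rem}\label{Rem:Move}
If $\beta<1/3$, Bob always has a move with $\rho_{n+1}=\beta\rho_n$. Indeed, if $\cL_n=\cL(r,T)$, he picks $v\in T$ and shifts the $v$-coordinate of $\x_n$ by $(1-\beta)\rho_n$ directly away from $r_v$ (in any direction if it equals $r_v$). The new center is at distance at least $(1-\beta)\rho_n>2\beta\rho_n$ from $\cL_n$.
\end{Rem}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

Given $c>0$, call a pair $(p,q)$ \emph{dangerous} for a ball $B$ of radius $\rho$ if
\[
\Delta_c(p,q)\cap B\neq\varnothing\qquad\text{and}\qquad c\le\rho\,h(q)<\tfrac14 .
\]
The next lemma plays the part of the Simplex Lemma in~\cite{BFKRW12}. As in~\cite{EGL16,KL16,AGGL19}, it is proved by bounding the norm of a determinant.

\begin{Lem}\label{Lem:Simplex}
All pairs that are dangerous for a given ball have the same ratio $p/q$.
\end{Lem}

\begin{proof}
Let $(p,q)$ and $(p',q')$ be dangerous for a ball $B$ of radius $\rho$. Choose $\x\in\Delta_c(p,q)\cap B$ and $\x'\in\Delta_c(p',q')\cap B$. Then $\|q\x-p\|\le c/\|q\|\le\rho\,m(q)$, likewise $\|q'\x'-p'\|\le\rho\,m(q')$, and $\|\x-\x'\|\le2\rho$. The identity
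\[
pq'-p'q=q(q'\x'-p')-q'(q\x-p)+qq'(\x-\x')
\]
therefore gives, for every $v\in S$,
\begin{align*}
|(pq'-p'q)_v|&\le\rho\,|q_v|\,m(q')+\rho\,|q'_v|\,m(q)+2\rho\,|q_v|\,|q'_v|\\
&\le4\rho\,\max\{|q_v|,m(q)\}\,\max\{|q'_v|,m(q')\}.
\end{align*}
Raise this to the power $d_v$ and multiply over $v$. By Lemma~\ref{Lem:Height}(i),
\[
|N(pq'-p'q)|\le\big(4\rho\,h(q)\big)^{d/2}\big(4\rho\,h(q')\big)^{d/2}<1,
\]
so $pq'=p'q$ by \eqref{eq:Norm}.
\end{proof}

The lemma tells Alice through which point of $K$ her subspace should pass. For its direction she goes through the majorities in turn, a standard interleaving device (compare \cite[Theorem 2]{Sch66} and \cite[Appendix B]{KL16}).

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Fix $0<\beta<1/3$. List the majorities as $T_1,\dots,T_M$, and continue the list periodically by $T_{n+M}=T_n$. After Bob's first move, set
\[
c=\beta^M\min\{\rho_1,\beta/4\}.
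\]
On her $n$th turn Alice deletes $\cL(r_n,T_n)^{(\beta\rho_n)}$, where $r_n\in K$ is the common ratio of the pairs dangerous for $B_n$, or $r_n=0$ if there are none. By Remark~\ref{Rem:Move}, Bob can always reply.

Suppose first that $\rho_n\to0$, and let $\x$ be the common point of the balls $B_n$. We claim that $\x$ satisfies \eqref{eq:BA}. If not, then $\x\in\Delta_c(p,q)$ for some pair $(p,q)$. Let $j$ be the first index with $\rho_jh(q)<1/4$. If $j=1$ then $\rho_jh(q)\ge\rho_1$, because $h(q)\ge1$; if $j>1$ then $\rho_jh(q)\ge\beta\rho_{j-1}h(q)\ge\beta/4$. Choose $n$ with $j\le n<j+M$ and $T_n=T(q)$. Since $\beta^{M-1}\rho_j\le\rho_n\le\rho_j$, we have
\[
c\le\beta^M\rho_j\,h(q)\le\beta\rho_n\,h(q)<\rho_n\,h(q)<\tfrac14 .
\]
As $\x\in\Delta_c(p,q)\cap B_n$, the pair $(p,q)$ is dangerous for $B_n$, and so $r_n=p/q$. The same inequalities give $c/h(q)\le\beta\rho_n$. By Lemma~\ref{Lem:Height}(ii), $\x$ lies in the set that Alice deleted on her $n$th turn, which contradicts $\x\in B_{n+1}$. Hence $\x\in\BA_K$.

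Bob may open with any ball and always take $\rho_{n+1}=\beta\rho_n$, so the case just treated shows that $\BA_K$ is dense in $K_S$. This settles the remaining case $\rho_n\to\rho>0$. Indeed, by \eqref{eq:Rules} the centers $\x_n$ converge, and $\bigcap_nB_n$ contains the ball of radius $\rho$ about their limit, so it meets $\BA_K$.
\end{proof}

\end{document}
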